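\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nonumbercorollary}{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{nonumberremark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ev}{\mathrm{even}}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\Aut}{Aut}

\title{Free actions on Bazaikin spaces and a Lefschetz number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed, positively curved manifold with $T^2$ symmetry whose universal cover has the rational cohomology of a Bazaikin space. We show that $\pi_1(M)$ has a cyclic subgroup of index at most three. This gives a short proof of a theorem of Khalili Samani and lowers the bound in that theorem from $27$ to $3$.
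\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By the theorems of Bonnet--Myers and Synge, a closed manifold with positive sectional curvature has finite fundamental group, of order at most two in even dimensions. Which groups occur in odd dimensions is not known. Chern asked whether their abelian subgroups must be cyclic, as they are for spherical space forms. Shankar \cite{Shankar} answered this in the negative with examples containing $\Z_2\times\Z_2$. Examples containing $\Z_3\times\Z_3$ were then found by Bazaikin \cite{Bazaikin1999} and Grove--Shankar \cite{GroveShankar}.

Symmetry forces the fundamental group to be close to cyclic. Rong \cite{Rong} proved that an isometric circle action yields a cyclic subgroup whose index is bounded in terms of the dimension. Small explicit bounds are available when the rational cohomology of the universal cover is prescribed. Kennard \cite{Kennard} studied rational spheres, and Khalili Samani \cite{KS} studied rational cohomology Bazaikin spaces. In the latter setting, the main theorem of \cite{KS} provides a cyclic subgroup whose index
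\begin{itemize}
\item equals $27$ or divides $18$, given $T^2$ symmetry;
\item is moreover at most $9$, if the universal cover also has the mod $3$ cohomology of a Bazaikin space;
\item is at most $3$, given $T^3$ symmetry.
\end{itemize}
We prove the last conclusion under the first hypothesis.

\begin{main}\label{thm:main}
Suppose that $T^2$ acts effectively and isometrically on a closed, positively curved Riemannian manifold $M^{13}$ whose universal cover is a rational cohomology Bazaikin space. Then $\pi_1(M)$ contains a cyclic subgroup of index at most three.
\end{main}

Since $1$, $2$ and $3$ divide $18$, and since $T^3$ contains $T^2$, Theorem \ref{thm:main} implies all three statements above.

\begin{nonumberremark}
Non-negative curvature would not suffice. The non-cyclic group $\Gamma=\langle A,B : A^{11}=B^{25}=1,\ BAB^{-1}=A^3\rangle$ acts freely and unitarily on $\s^9$ (see \cite[Section 5.5]{Wolf}). The product $\CP^2\times(\s^9/\Gamma)$ has $T^3$ symmetry, and every cyclic subgroup of $\Gamma$ has index at least five. We do not know whether a non-cyclic group occurs in Theorem \ref{thm:main}.
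\end{nonumberremark}

If the universal cover is instead a rational $13$-sphere, then $\pi_1(M)$ is cyclic by \cite[Corollary 6.3]{Kennard}. The corollary drawn in \cite{KS} therefore improves as follows.

\begin{nonumbercorollary}
Let $M^{13}$ be closed and positively curved, with $T^2$ symmetry. If its universal cover has the rational cohomology of $\s^{13}$ or of a Bazaikin space, then $\pi_1(M)$ contains a cyclic subgroup of index at most three.
\end{nonumbercorollary}

We now describe the proof. If a finite group acts freely and commutes with a circle action without fixed points, then its stabilizers on the orbit space are cyclic. Lefschetz numbers on the orbit space therefore control the indices of cyclic subgroups. This idea comes from \cite[Lemma 4.1]{KS} and \cite[Proposition 5.1]{Kennard}, and Kennard traces it to work of Rong, Sun and Wang. Our version, Lemma \ref{lem:count}, is a count of cells that needs neither curvature nor odd order. The count is the standard one for $p$-group actions (cf.\ \cite{Mundet}), applied as in the theory of the Artin exponent \cite{Lam}.

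In \cite{KS}, the obstruction is applied to the fixed point components of a circle, one cohomology type at a time. Our main observation is that it should be applied to the universal cover $\widetilde M$ itself. If the torus has no fixed point, then neither does a generic circle $S$, and every deck transformation has Lefschetz number $15$ or $5$ on $\widetilde M/S$. This controls the primes $2$ and $3$. The same formula, applied to any one fixed point component of another circle, removes the larger primes, and Frobenius' normal complement theorem finishes the argument. As a result, we do not need the Davis--Weinberger theorem, the classifications of groups with cyclic Sylow subgroups and of small $3$-groups, the list of possible fixed point sets, or the mod $3$ spectral sequence used in \cite{KS}. When the torus has a fixed point, we follow the short argument of \cite[Lemma 5.3]{KS}, which we give in full.

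Section \ref{sec:preliminaries} collects the background and the group theory. Section \ref{sec:Bazaikin} describes fixed point sets of circles, and Section \ref{sec:obstruction} contains the obstruction and the formula for Lefschetz numbers. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:preliminaries}

We need results from positive curvature, equivariant cohomology and finite group theory, and we take them in this order. Throughout, actions are smooth and cohomology has rational coefficients.

\begin{theorem}[Berger, Sugahara; see \cite{Sugahara,GroveSearle}]\label{thm:Berger}
If $T^2$ acts isometrically on a closed, positively curved manifold, then some circle in $T^2$ has a fixed point.
\end{theorem}

\begin{theorem}[Wilking {\cite[Theorem 2.1]{Wilking}}]\label{thm:Wilking}
Let $F^d$ be a closed, totally geodesic submanifold of a closed, positively curved manifold $N^n$. Then the inclusion is $(2d-n+1)$-connected. In particular, $H^i(N)\cong H^i(F)$ for $i\leq 2d-n$.
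\end{theorem}

\begin{theorem}[Grove--Searle {\cite[Theorem 1.2]{GroveSearle}}]\label{thm:GS}
Suppose that a circle acts effectively and isometrically on a closed, connected, positively curved manifold $N$, with a fixed point component of codimension two. Then $N$ is diffeomorphic to a sphere, a cyclic quotient of a sphere, or a complex projective space. In particular, $\pi_1(N)$ is cyclic.
\end{theorem}

Next, let a circle $S$ act on a closed manifold $N$, with fixed point set $N^S$. Write $H_S^*(N)=H^*(N\times_S ES)$, and let $t$ generate $H^2(BS)$. The Gysin sequence
\begin{equation}\label{eq:Gysin}
\cdots\to H_S^{i-2}(N)\xrightarrow{\ t\ }H_S^i(N)\to H^i(N)\to H_S^{i-1}(N)\xrightarrow{\ t\ }H_S^{i+1}(N)\to\cdots
\end{equation}
is exact and natural for equivariant maps. We also use the following facts (see \cite[Chapter 3]{AlldayPuppe}).

\begin{theorem}[Borel]\label{thm:Borel}
The restriction map $H_S^*(N)\to H_S^*(N^S)=H^*(N^S)[t]$ is an isomorphism in all sufficiently large degrees. If $N^S$ is empty, then $H_S^*(N)$ is naturally isomorphic to $H^*(N/S)$.
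\end{theorem}

We turn to finite groups. A normal $p$-complement is a normal subgroup whose order is prime to $p$ and whose index is a power of $p$.

\begin{theorem}[Frobenius; see {\cite[Theorem 7.4.5]{Gorenstein}}]\label{thm:Frobenius}
A finite group $G$ has a normal $p$-complement if $N_G(Q)/C_G(Q)$ is a $p$-group for every $p$-subgroup $Q$.
\end{theorem}

The following consequence is well known (cf.\ \cite[Theorem 7.6.1]{Gorenstein}).

\begin{lemma}\label{lem:complement}
Let $p$ be the smallest prime dividing $|G|$, and let $P$ be a Sylow $p$-subgroup of $G$. If $P$ has a cyclic subgroup of index $1$ or $3$, then $G$ has a normal $p$-complement.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:Frobenius}, it suffices to show that no prime larger than $p$ divides $|\Aut(Q)|$ for $Q\subseteq P$. This is clear if $Q$ is cyclic. Otherwise $p=3$, and $Q$ has a cyclic subgroup of index three, so it is generated by two elements. The action on the Frattini quotient of $Q$ gives a homomorphism $\Aut(Q)\to GL(2,\Z_3)$. Its kernel is a $3$-group by \cite[Theorem 5.1.4]{Gorenstein}, and its target has order $48$.
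\end{proof}

\begin{proposition}\label{prop:groups}
Let $G$ be a finite group. Assume the following whenever $p$ is a prime, $H$ is a subgroup of $G$, and $D$ is a cyclic normal subgroup of $H$ whose index is a power of $p$:
\begin{enumerate}
\item[(a)] If $p\leq 3$, then $D$ lies in a cyclic subgroup of index $1$ or $3$ in $H$. In particular, $H$ is cyclic if $p=2$.
\item[(b)] If $|H|$ is prime to $6$, then $H$ is cyclic.
\end{enumerate}
Then $G$ has a cyclic subgroup of index $1$ or $3$.
\end{proposition}

\begin{proof}
Taking $D=1$ shows that each subgroup of prime power order has a cyclic subgroup of index $1$ or $3$. By Lemma \ref{lem:complement}, every non-trivial subgroup of $G$ has a normal $p$-complement for the smallest prime $p$ dividing its order. By (b) and induction on the order, all subgroups of order prime to $6$ are therefore cyclic.

Let $O$ be the normal $2$-complement of $G$, and let $K$ be the normal $3$-complement of $O$ (possibly $O=G$ or $K=O$). Then $K$ is cyclic, so by (a) there is a cyclic subgroup $C$ of index $1$ or $3$ in $O$.

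Let $P$ be a Sylow $2$-subgroup of $G$. It is cyclic, and we claim that it centralizes $O$. If not, some $s\in P$ induces an automorphism $\sigma$ of $O$ of order two. Choose $u\in O$ with $\sigma(u)\neq u$, and put $v=u^{-1}\sigma(u)$. Then $v\neq1$ and $\sigma(v)=v^{-1}$. Thus $\langle v\rangle$ is normal in $\langle v,s\rangle$, with index a power of two. By (a), the group $\langle v,s\rangle$ is cyclic. Hence $v=\sigma(v)=v^{-1}$, which is impossible because $|O|$ is odd.

It follows that $G=O\times P$, and $C\times P$ is the required subgroup.
\end{proof}

\section{Bazaikin spaces}\label{sec:Bazaikin}

The Bazaikin spaces are $13$-dimensional biquotients of $SU(5)$, and they have the rational cohomology ring of $\CP^2\times\s^9$ (see \cite{Bazaikin1996}). A \emph{rational cohomology Bazaikin space} is a closed $13$-manifold with this ring. The next definition lets us treat such a space and its fixed point components together.

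\begin{definition}
A closed, connected, orientable manifold $N$ has \emph{type $(k,m)$} if $\dim N=2k-1$, if $H^{\ev}(N)=\Q[x]/(x^m)$ with $x$ of degree two, and if either $H^1(N)=0$ or $N$ is a circle.
\end{definition}

For dimension reasons, $1\leq m\leq k$. A rational cohomology Bazaikin space has type $(7,3)$.

\begin{lemma}\label{lem:generators}
Let a circle $S$ act on a manifold $N$ of type $(k,m)$. Then $H_S^{\ev}(N)\to H^{\ev}(N)$ is onto, and the algebra $H_S^{\ev}(N)$ is generated by $t$ and a lift $\tilde x\in H^2_S(N)$ of $x$.
\end{lemma}

\begin{proof}
If $N$ is a circle, take $\tilde x=0$. Otherwise \eqref{eq:Gysin} embeds $H^1_S(N)$ in $H^1(N)=0$, and then shows that $x$ has a lift $\tilde x$. The powers of $\tilde x$ give surjectivity. The kernel consists of the multiples of $t$, so the second claim follows by induction on the degree.
\end{proof}

The dimension bound in the following lemma is also observed in \cite[Lemma 5.1]{KS}. The rest is a standard use of localization.

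\begin{lemma}\label{lem:fixed}
Let a circle $S$ act effectively and isometrically on a positively curved rational cohomology Bazaikin space $X$. Then $X^S$ has at most three components, and each has type $(k,m)$ for some $m\leq k\leq4$. In particular, each has dimension at most seven.
\end{lemma}

\begin{proof}
By \eqref{eq:Gysin}, we have $\dim H_S^{2j}(X)\leq\dim H^{\ev}(X)=3$ for all $j$. Theorem \ref{thm:Borel} then gives $\dim H^0(X^S)\leq3$.

Let $F$ be a component. It is closed and totally geodesic, and its normal bundle has a complex structure. So $F$ is orientable and has odd dimension $d\leq 11$. If $d>1$, then $H^1(F)=0$ by Bonnet--Myers.

The class $\tilde x$ of Lemma \ref{lem:generators} restricts on $F$ to $y+ct$, with $y\in H^2(F)$ and $c\in\Q$. Let $u\in H^{2i}(F)$. By Theorem \ref{thm:Borel} and Lemma \ref{lem:generators}, for large $j$ the class $ut^j$ is a polynomial in $t$ and $y+ct$. Comparing coefficients of $t^j$ shows that $u$ is a multiple of $y^i$. Hence $H^{\ev}(F)=\Q[y]/(y^m)$ for some $m$.

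Finally, if $d$ is $9$ or $11$, then Theorem \ref{thm:Wilking} gives $b_4(F)=b_4(X)=1$ and $b_{d-4}(F)=b_{d-4}(X)=0$. This contradicts Poincar\'e duality, so $d\leq7$.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

In this section, a circle $S$ acts without fixed points on a closed manifold $N$. No curvature assumption is made. For a diffeomorphism $g$ of $N$ commuting with $S$, let $\Lef(g;N/S)$ be the Lefschetz number of the map induced on $N/S$. The first lemma relates this number to cyclic subgroups, and the second computes it.

\begin{lemma}\label{lem:count}
Let $H$ be a finite group that acts freely on $N$ and commutes with $S$. Suppose that $\langle g\rangle$ is a normal subgroup of $H$ whose index is a power of a prime $p$, and that $\Lef(g;N/S)\neq0$. Then $g$ lies in a cyclic subgroup of $H$ whose index divides $\Lef(g;N/S)$.
\end{lemma}

\begin{proof}
By Illman's theorem \cite{Illman}, $N$ is a finite $(H\times S)$-CW complex. So $N/S$ is a finite CW complex whose cells are permuted by $H$, and the stabilizer $H_\sigma$ of a cell $\sigma$ fixes $\sigma$ pointwise. In particular, $H_\sigma$ preserves an $S$-orbit in $N$. This orbit is a circle, on which $H_\sigma$ acts freely by rotations. Hence $H_\sigma$ is cyclic.

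By the Hopf trace formula, $\Lef(g;N/S)$ is the sum of $(-1)^{\dim\sigma}$ over the cells $\sigma$ fixed by $g$. These cells are permuted by $H$, since $\langle g\rangle$ is normal. Choosing one cell $\sigma_i$ from each $H$-orbit, we obtain
\[
\Lef(g;N/S)=\sum_i(-1)^{\dim\sigma_i}[H:H_{\sigma_i}].
\]
The sum is non-empty because its value is non-zero. Each $H_{\sigma_i}$ contains $g$, so each index is a power of $p$. The smallest index therefore divides the sum.
\end{proof}

\begin{lemma}\label{lem:Lefschetz}
Suppose that $N$ has type $(k,m)$. Let $g$ be an orientation-preserving diffeomorphism of finite order that commutes with $S$, and write $g^*x=\epsilon x$ with $\epsilon=\pm1$. Then
\[
\Lef(g;N/S)=\sum_{i=0}^{m-1}(k-2i)\,\epsilon^i.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:generators} and \eqref{eq:Gysin}, multiplication by $t$ is injective on the odd part of $H_S^*(N)\cong H^*(N/S)$. This space is finite-dimensional, so its odd part is zero. Thus \eqref{eq:Gysin} breaks into exact sequences
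\[
0\to H^{2j-1}(N)\to H^{2j-2}(N/S)\to H^{2j}(N/S)\to H^{2j}(N)\to0.
\]
Let $h_i$ and $a_i$ be the traces of $g$ on $H^i(N)$ and $H^i(N/S)$. Then $a_{2j-2}-a_{2j}=h_{2j-1}-h_{2j}$, and so
\[
\Lef(g;N/S)=\sum_{j\geq0}a_{2j}=\sum_{j\geq1}j\,(a_{2j-2}-a_{2j})=\sum_{j\geq1}j\,(h_{2j-1}-h_{2j}).
\]
By Poincar\'e duality, $h_{2(k-i)-1}=h_{2i}=\epsilon^i$ for $0\leq i<m$, and all other $h_i$ vanish. Substituting these values gives the formula.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $X=\widetilde M$ carry the covering metric, and let $\Gamma=\pi_1(M)$. The group $\Gamma$ is finite and acts freely and isometrically on $X$. It preserves orientation, since $M$ is orientable by Synge's theorem. Lifting the given action (see \cite[Theorem I.9.1]{Bredon}), we obtain a $2$-torus $T$ that acts effectively and isometrically on $X$ and commutes with $\Gamma$.

Only finitely many subgroups of $T$ occur as isotropy groups. We may therefore fix a circle $S\subseteq T$ with $X^S=X^T$. There are two cases, according to whether this set is empty.

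\subsection{Torus action without fixed point}

Suppose that $X^S=X^T=\emptyset$. We verify the hypotheses of Proposition \ref{prop:groups} for $\Gamma$. Let $H$ be a subgroup of $\Gamma$, and let $D=\langle g\rangle$ be a normal subgroup of $H$ whose index is a power of a prime $p$.

For (a), apply Lemma \ref{lem:Lefschetz} to $X$, which has type $(7,3)$:
\[
\Lef(g;X/S)=7+5\epsilon+3\in\{5,15\}.
\]
By Lemma \ref{lem:count}, $D$ lies in a cyclic subgroup of $H$ whose index divides $15$. This index is a power of $p$, so it is $1$ or $3$ when $p\leq3$.

For (b), assume that $|H|$ is prime to $6$. By Theorem \ref{thm:Berger}, some circle $S'\subseteq T$ has a fixed point. Let $F$ be a component of $X^{S'}$. By Lemma \ref{lem:fixed}, $F$ has type $(k,m)$ with $m\leq k\leq4$, and there are at most three components. Every homomorphism from $H$ to the symmetric group on three letters is trivial, so $H$ preserves $F$. The circle $S$ also acts on $F$, without fixed points. Since $g$ has odd order, it preserves the orientation of $F$ and acts trivially on $H^2(F)$. Lemma \ref{lem:Lefschetz} gives
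\[
\Lef(g;F/S)=\sum_{i=0}^{m-1}(k-2i)=m(k-m+1).
\]
Both factors lie between $1$ and $4$, so this number is non-zero and prime to $|H|$. By Lemma \ref{lem:count}, $H$ is cyclic.

Proposition \ref{prop:groups} now shows that $\Gamma$ has a cyclic subgroup of index $1$ or $3$.

\subsection{Torus action with fixed point}

Suppose that $X^S=X^T$ is non-empty. Here we argue as in \cite[Lemma 5.3]{KS}. Let $F$ be a component of $X^T$, and let $\Gamma_F\subseteq\Gamma$ be its stabilizer. By Lemma \ref{lem:fixed}, $\Gamma_F$ has index at most three, so it suffices to show that $\Gamma_F$ is cyclic. If $F$ is a circle, this holds because the action is free. Assume then that $\dim F\geq3$.

The normal space to $F$ at a point is a sum of two-dimensional irreducible representations of $T$, and the kernel of each contains exactly one circle. Collecting the summands with the same circle, we write the normal space as $V_1\oplus\dots\oplus V_r$, with distinct circles $S_1,\dots,S_r$. The component $N_j$ of $X^{S_j}$ containing $F$ has dimension $\dim F+\dim V_j$, which is at most seven by Lemma \ref{lem:fixed}. So each $V_j$ has dimension two or four. If all had dimension four, we would have $\dim F=3$ and $4r=10$, which is absurd. Hence $F$ has codimension two in some $N_j$.

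The group $\Gamma_F$ preserves $N_j$, and $N_j/\Gamma_F$ is a closed, positively curved manifold. Modulo its kernel, $T$ acts on this manifold as a circle, with $F/\Gamma_F$ as a fixed point component of codimension two. By Theorem \ref{thm:GS}, $\pi_1(N_j/\Gamma_F)$ is cyclic, and therefore so is its quotient $\Gamma_F$. This completes the proof of Theorem \ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{AlldayPuppe} C. Allday and V. Puppe, \emph{Cohomological methods in transformation groups}, Cambridge University Press, 1993.

\bibitem{Bazaikin1996} Ya. V. Bazaikin, \emph{On one family of $13$-dimensional closed Riemannian positively curved manifolds}, Siberian Math. J. \textbf{37} (1996), 1068--1085; arXiv:dg-ga/9511004.

\bibitem{Bazaikin1999} Ya. V. Bazaikin, \emph{A manifold with positive sectional curvature and fundamental group $\Z_3\oplus\Z_3$}, Siberian Math. J. \textbf{40} (1999), 834--836.

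\bibitem{Bredon} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Gorenstein} D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.

\bibitem{GroveSearle} K. Grove and C. Searle, \emph{Positively curved manifolds with maximal symmetry-rank}, J. Pure Appl. Algebra \textbf{91} (1994), 137--142; arXiv:1208.1206.

\bibitem{GroveShankar} K. Grove and K. Shankar, \emph{Rank two fundamental groups of positively curved manifolds}, J. Geom. Anal. \textbf{10} (2000), 679--682.

\bibitem{Illman} S. Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. \textbf{262} (1983), 487--501.

\bibitem{Kennard} L. Kennard, \emph{Fundamental groups of manifolds with positive sectional curvature and torus symmetry}, J. Geom. Anal. \textbf{27} (2017), 2894--2925; arXiv:1310.7251.

\bibitem{KS} E. Khalili Samani, \emph{Obstructions to free actions on Bazaikin spaces}, arXiv:1905.11770 (2019).

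\bibitem{Lam} T. Y. Lam, \emph{Artin exponent of finite groups}, J. Algebra \textbf{9} (1968), 94--119.

\bibitem{Mundet} I. Mundet i Riera, \emph{Finite group actions on homology spheres and manifolds with nonzero Euler characteristic}, arXiv:1403.0383.

\bibitem{Rong} X. Rong, \emph{Positive curvature, local and global symmetry, and fundamental groups}, Amer. J. Math. \textbf{121} (1999), 931--943.

\bibitem{Shankar} K. Shankar, \emph{On the fundamental groups of positively curved manifolds}, J. Differential Geom. \textbf{49} (1998), 179--182.

\bibitem{Sugahara} K. Sugahara, \emph{The isometry group and the diameter of a Riemannian manifold with positive curvature}, Math. Japon. \textbf{27} (1982), 631--634.

\bibitem{Wilking} B. Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. \textbf{191} (2003), 259--297.

\bibitem{Wolf} J. A. Wolf, \emph{Spaces of constant curvature}, 6th ed., AMS Chelsea, 2011.

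\end{thebibliography}

\end{document}
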